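\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{Cross-Threshold Analysis for Precedence-Constrained Weighted
Completion Time: A $2.212$-Approximation and a Barrier Above Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider total weighted completion time on identical machines with
precedence constraints. For unit jobs, the best known factor is
$1+\sqrt2$, obtained by Li [FOCS 2017] from a time-indexed LP. For
preemptive jobs of arbitrary length, it is $3$. The known conditional
lower bound is $2$, which leaves open whether $2$ is the right answer.

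We obtain factor $2.212$ for unit jobs and $2.212+\varepsilon$ for
preemptive jobs, in both cases with release dates. The proof fixes one
job and compares its runs under different rounding thresholds. Following
the cross-shift method of Tong and Xu, it reduces the resulting saving to
a one-dimensional certificate, which we check by hand.

We also show that the LP cannot give factor $2$: its integrality gap
exceeds $2.093$. Under the $k$-partite hypothesis of Bazzi and
Norouzi-Fard, approximation within $2.093$ is NP-hard, already for unit
jobs without release dates.
\end{abstract}

\section{Introduction}

An instance consists of $m$ identical machines and a set $J$ of $n$ jobs,
partially ordered by $\prec$. Job $j$ has length $p_j>0$, weight
$w_j\ge0$, and integer release date $r_j\ge0$. It may start once it is
released and every $k\prec j$ is complete. The goal is to minimize
$\sum_jw_jC_j$, where $C_j$ is the completion time of $j$. We study the
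unit-job problem $P|r_j,\mathrm{prec},p_j=1|\sum w_jC_j$ and the
preemptive problem $P|r_j,\mathrm{prec},\mathrm{pmtn}|\sum w_jC_j$.

Hall, Schulz, Shmoys and Wein \cite{HSSW} gave $3$-approximations for
both. J\"ager and Warode \cite{JW} later matched the preemptive factor,
without release dates, by a combinatorial algorithm. For unit jobs
without release dates, Li \cite{Li} reached $1+\sqrt2\approx2.414$.

Two separate obstacles lead to a lower bound of $2$. One is the choice of
which work to do first, and is present on a single machine \cite{BK}. The
other is the idle time forced by chains, and is present for the makespan
objective \cite{Sve}. Each gives hardness $2-\varepsilon$ under a variant
of the Unique Games Conjecture. It is natural to ask whether the two
obstacles compound, or whether a single algorithm can overcome both
within factor $2$.

\subsection{Main results and contributions}

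Our first result improves both upper bounds.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $2.212$-approximation for
$P|r_j,\mathrm{prec},p_j=1|\sum w_jC_j$, relative to the time-indexed LP.
For every fixed $\varepsilon>0$, there is a deterministic polynomial-time
$(2.212+\varepsilon)$-approximation for
$P|r_j,\mathrm{prec},\mathrm{pmtn}|\sum w_jC_j$.
\end{theorem}

Our second result shows that the obstacles do compound.

\begin{theorem}\label{thm:lower}
Let $\gamma=5400/2579>2.093$. The time-indexed LP for
$P|\mathrm{prec},p_j=1|\sum w_jC_j$ has integrality gap at least
$\gamma$. Under Hypothesis~\ref{hyp}, it is NP-hard to approximate this
problem, and hence $P|\mathrm{prec}|\sum w_jC_j$, within any constant
below $\gamma$.
\end{theorem}

Thus the known range for the integrality gap narrows from $[2,2.415]$ to
$[2.093,2.212]$. To our knowledge, these are the first improvement on
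Li's unit-job factor and the first lower bound above $2$.

The rounding algorithm for unit jobs is Li's. It draws one random
threshold and orders the jobs by the corresponding quantile of their LP
distributions. Our analysis adapts the method that Tong and Xu \cite{TX}
introduced for unrelated machines. They fix a set of jobs before
averaging over a random geometric shift. They then replace a nonlinear
saving by linear bounds chosen from a profile, so that averaging leaves a
sliding-window transform and a quadratic profile cost.

Here we fix a job $j$ before averaging over the threshold. If the
schedule is idle for long before $j$ completes, then the shallow jobs
that delay $j$ must lie well ahead of it in the LP. They are then ahead
of $j$ at nearby thresholds too. This overlap between thresholds produces
a saving, which is nonlinear in the set of overlapping pairs. We
linearize it with a profile on the ratio of the two thresholds. The
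factor then follows from two scalar conditions on the profile.

\subsection{Related work and scope}

For nonpreemptive jobs of arbitrary length, Munier, Queyranne and Schulz
\cite{MQS} gave a $4$-approximation, and Li \cite{Li} obtained
$2+2\ln2+\varepsilon$ without release dates. We improve the lower bound
for that problem but not the upper bound. On one machine, Sitters and
Yang \cite{SY} obtained $2+\varepsilon$ even with release dates.
Theorem~\ref{thm:lower} conditionally rules out an analogue for parallel
machines. Throughout, $m$ is part of the input. Fixed $m$ behaves
differently: a recent preprint \cite{OA} solves the unit-job makespan
problem on three machines in polynomial time.

Several tools below are borrowed. Quantile rounding goes back to
Phillips, Stein and Wein \cite{PSW}, and the division of time into busy
and idle slots to Graham \cite{Gra}. Our reduction from preemptive to
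unit jobs uses a standard shifted decomposition of time, as in
\cite{SY}. Layers that slightly exceed a multiple of $m$ are the usual
device in makespan lower bounds, and our hardness reduction follows the
pattern of \cite{Sve,BN}. What is new there is the asymmetric instance
and its fractional schedule.

\paragraph{Organization.}
Section~\ref{sec:lp} describes the LP and the algorithm.
Section~\ref{sec:analysis} develops the analysis, verifies the
certificate, and proves Theorem~\ref{thm:main}.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and
Section~\ref{sec:conclusion} concludes.

\section{Li's time-indexed rounding framework}\label{sec:lp}

Until Section~\ref{sec:global}, all jobs have unit length. Slot $t\ge1$
is the interval $(t-1,t]$.

\subsection{The linear program}

Let $\mathcal T=\bigcup_j\{r_j+1,\dots,r_j+n\}$. Some optimal schedule
uses only these slots. Indeed, take an optimal schedule with least
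$\sum_jC_j$. A maximal run of nonempty slots has length at most $n$. It
begins at a slot $r_j+1$, since otherwise a job in its first slot could
move one slot earlier.

We use variables $x_{jt}\ge0$, which are zero unless $t\in\mathcal T$
and $t>r_j$. Write $X_j(t)=\sum_{s\le t}x_{js}$. The relaxation is
\begin{align*}
\min\quad&\sum_jw_j\sum_tt\,x_{jt}\\
\text{s.t.}\quad
&\sum_tx_{jt}=1&&j\in J,\\
&\sum_jx_{jt}\le m&&t\in\mathcal T,\\
&X_j(t)\le X_k(t-1)&&k\prec j,\ t\in\mathcal T.
\end{align*}
It has polynomial size, and its value $\LP$ is at most $\OPT$. Fix an
optimal solution.

\subsection{Random thresholds and list scheduling}

For a \emph{threshold} $y\in(0,1)$, the \emph{key} of job $j$ is
\[
t_j(y):=\min\{t:X_j(t)\ge1-y\}.
\]
It is nonincreasing in $y$, and it equals $t$ on a set of measure
$x_{jt}$. The \emph{depth} of $j$ is defined recursively by
\[
d_j:=1+\max\bigl(\{r_j\}\cup\{d_k:k\prec j\}\bigr).
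\]
This is the earliest completion time of $j$ on unboundedly many machines.
The LP constraints and induction give
\begin{equation}\label{eq:keys}
t_j(y)\ge t_k(y)+1\quad(k\prec j),
\qquad
t_j(y)\ge d_j.
\end{equation}

The algorithm draws $y$ uniformly and fills the slots in order. A job is
\emph{available} if it is released and unscheduled, and all its
predecessors occupy earlier slots. Each slot receives the $m$ available
jobs of smallest key, or all available jobs if there are fewer. Ties are
broken by a fixed order. Let $C_j(y)$ be the resulting completion time.

\section{Cross-threshold analysis}\label{sec:analysis}

Fix a job $j$ and put
\[
c(y):=t_j(y),
\qquad
\bar c:=\int_0^1c(y)\,dy=\sum_tt\,x_{jt}.
\]
These depend only on the LP solution, so they are common to all runs of
the algorithm. Our target is
\begin{equation}\label{eq:target}
\E_y[C_j(y)]\le R\,\bar c,
\qquad R=2.212.
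\end{equation}

We first split each run into open and packed slots. We then bound the
expected number of packed slots by $2\bar c$ minus a saving. Next we
bound the saving through a profile. Finally, we combine these bounds and
exhibit the profile. Below, $|\cdot|$ denotes cardinality or Lebesgue
measure, and $a_+=\max\{a,0\}$.

\subsection{Fixed-job decomposition}

The next lemma refines the classical busy--idle bound by linking its two
terms.

\begin{lemma}\label{lem:decomp}
For every $y$, there are an integer $L(y)\in[1,d_j]$ and a set
$K(y)\subseteq J$ such that $C_j(y)=L(y)+|K(y)|/m$ and
\begin{equation}\label{eq:ahead}
t_k(y)\le c(y)-\bigl(L(y)-d_k\bigr)_+
\qquad\text{for all }k\in K(y).
\end{equation}
\end{lemma}

\begin{proof}
Suppress $y$, and let $C=C_j$. Declare slot $C$ \emph{open}, and scan the
slots $s=C-1,\dots,1$. Let $q(s)$ count the open slots among
$s+1,\dots,C-1$. Declare $s$ \emph{packed} if it contains $m$ jobs, all
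of key at most $c-q(s)$. Otherwise declare it open. Let $L$ be the number
of open slots and $K$ the set of jobs in packed slots. Then $C=L+|K|/m$.

Let $o(s)$ count the open slots strictly before $s$. We claim:
\begin{equation}\label{eq:claim}
\text{if $k$ runs in slot $s\le C$ and $t_k\le c-q(s-1)$, then }
d_k\ge o(s)+1.
\end{equation}
We use induction on $s$. The case $o(s)=0$ is immediate. Otherwise let
$s'$ be the last open slot before $s$, so that $q(s')=q(s-1)$. Among $k$
and its predecessors, choose a $\prec$-minimal job $k'$ that does not run
before slot $s'$. If $r_{k'}\ge s'$, then $d_k\ge s'+1\ge o(s)+1$, as
required.

Otherwise $k'$ is available in slot $s'$, and
$t_{k'}\le t_k\le c-q(s')$. If it did not run there, the algorithm would
have chosen $m$ jobs with keys at most $t_{k'}$, and $s'$ would be
packed. So $k'$ runs in slot $s'$, and $k'\prec k$. By \eqref{eq:keys},
\[
t_{k'}\le c-q(s')-1=c-q(s'-1).
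\]
Induction gives $d_{k'}\ge o(s')+1=o(s)$. Hence $d_k\ge o(s)+1$, proving
\eqref{eq:claim}.

Applying \eqref{eq:claim} to $j$ gives $d_j\ge L$. If $k$ runs in a
packed slot $s$, then $q(s-1)=q(s)$, so \eqref{eq:claim} applies to $k$.
Therefore $q(s)=L-1-o(s)\ge L-d_k$. Together with $q(s)\ge0$ and
$t_k\le c-q(s)$, this gives \eqref{eq:ahead}.
\end{proof}

The functions $L$ and $K$ are piecewise constant in $y$, as are all keys.
By \eqref{eq:keys}, we have $L(y)\le d_j\le c(z)$ for all $y$ and $z$.

\subsection{A depth-dependent bound on the packed slots}

We put a price on each LP slot. The prices will ensure that the LP cost
of a job covers its probability of belonging to $K(y)$. The base price of
slot $t$ is $2F(t)$, where
\[
F(t):=|\{z\in(0,1):c(z)\ge t\}|,
\qquad
\sum_{t\ge1}F(t)=\bar c.
\]
Inequality \eqref{eq:ahead} will allow a discount on the early slots.

Consider the region of threshold pairs
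\[
D:=\{(y,z):0<y<z<\min\{2y,1\}\},
\]
and for each slot $t\ge1$ let
\[
N_t:=\{(y,z)\in D:c(y)-c(z)\le L(y)-t\}.
\]
Define the \emph{discount} $a_t$ as the unique $a\in[0,1]$ with
\begin{equation}\label{eq:discount}
|N_t\cap\{z<1-a\}|=\frac{a^2}2.
\end{equation}
It exists because the left side is continuous and nonincreasing in $a$
and vanishes at $a=1$. That side is at most $(1-a)^2/4$, so
$a_t\le\frac12$. The sets $N_t$ shrink as $t$ grows, so $a_t$ is
nonincreasing. For $t>d_j$, the set $N_t$ is empty and $a_t=0$. For
$t\le d_j$, we have $F(t)=1$. Hence the price
\[
\varphi(t):=2\bigl(F(t)-a_t\bigr)
\]
is nonnegative.

\begin{lemma}\label{lem:price}
Every job $k$ satisfies $\Pr_y[k\in K(y)]\le\sum_t\varphi(t)x_{kt}$.
\end{lemma}

\begin{proof}
Let $d=d_k$ and $a=a_d$. Let $A=\{y:k\in K(y)\}$, and put $p=|A|$ and
$q=1-p$. For every $t\ge d$, the facts above give
\[
\varphi(t)\ge2\min\{F(t),1-a\}=2\,|\{z<1-a:c(z)\ge t\}|,
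\]
where the equality holds because $c$ is nonincreasing. Since
$t_k(y)\ge d$,
\[
\sum_t\varphi(t)x_{kt}=\int_0^1\varphi(t_k(y))\,dy\ge2|E|,
\]
where
\[
E:=\{(y,z)\in(0,1)\times(0,1-a):t_k(y)\le c(z)\}.
\]
We must show that $2|E|\ge p$. Among the pairs with $z<1-a$, the set $E$
contains two disjoint families.
\begin{enumerate}
\item[(i)] Pairs with $z<y$ and at least one coordinate in $A$. If
$y\in A$, then $t_k(y)\le c(y)\le c(z)$. If $z\in A$, then
$t_k(y)\le t_k(z)\le c(z)$.
\item[(ii)] Pairs in $N_d$ with $y\in A$. By \eqref{eq:ahead}, these
satisfy $t_k(y)\le c(y)-(L(y)-d)\le c(z)$.
\end{enumerate}

Suppose first that $p\le\frac12$. Let $A_1=A\cap(0,1-a)$, $p_1=|A_1|$,
and $p_2=p-p_1$. The pairs of type (i) with $z\in A$ have area
$\int_{A_1}(1-u)\,du$. Those with $y\in A$ have area
$\int_{A_1}u\,du+(1-a)p_2$. The overlap has area at most $p_1p$. Thus
\[
|E|\ge(1-p)p_1+(1-a)p_2\ge p/2.
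\]

Now suppose that $q<\frac12$. The region $\{z<y,\ z<1-a\}$ has area
$(1-a^2)/2$. Its pairs with both coordinates outside $A$ have area at
most $q^2/2$. Hence family (i) has area at least $(1-a^2-q^2)/2$. If
$q\ge a$, this already gives $2|E|\ge1-2q^2\ge p$.

If $q<a$, we add family (ii). For fixed $y$, the values of $z<1-a$ with
$(y,z)\in D$ form an interval of length at most
$\min\{y,(1-a-y)_+\}\le(1-a)/2$. By \eqref{eq:discount}, family (ii) has
area at least $a^2/2-q(1-a)/2$. Consequently,
\[
2|E|\ge1-q^2-q(1-a)=p+q(a-q)\ge p.\qedhere
\]
\end{proof}

Sum Lemma~\ref{lem:price} over $k$, and use $\sum_kx_{kt}\le m$ and
$\varphi\ge0$. This gives $\E|K(y)|/m\le\sum_t\varphi(t)$. By
Lemma~\ref{lem:decomp},
\begin{equation}\label{eq:saving}
\E[C_j(y)]\le\int_0^1L(y)\,dy+2\bar c-S,
\qquad
S:=2\sum_{t\ge1}a_t.
\end{equation}
We call $S$ the \emph{saving}.

\subsection{A cross-threshold lower bound on the saving}

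The discount $a_t$ depends nonlinearly on $N_t$, so the discounts cannot
be summed directly. We bound each one from below by an integral over
$N_t$.

A \emph{profile} is a continuous function
$\chi:[\frac12,1]\to\mathbb R_{>0}$. Its mass, quadratic cost, and window
function are
\[
\mu:=\int_{1/2}^1\chi(s)\,ds,
\qquad
\Pi:=\int_{1/2}^1\chi(s)^2\,ds,
\qquad
W(y):=2\int_{\max\{y,1/2\}}^1\frac{\chi(s)}s\,ds.
\]
Give $D$ the density $\omega(y,z):=\chi(y/z)/z$. The substitution $s=y/z$
shows that its marginals are
\begin{equation}\label{eq:marginals}
\int_{z/2}^z\omega(y,z)\,dy=\mu,
\qquad
\int_y^{\min\{2y,1\}}\omega(y,z)\,dz=\frac{W(y)}2.
\end{equation}

\begin{lemma}\label{lem:linear}
If $\mu+\sqrt\Pi\le1$, then $a_t\ge\iint_{N_t}\omega$ for every $t$.
\end{lemma}

\begin{proof}
Write $a=a_t$. If $a=0$, then $N_t$ has measure zero. Otherwise, by
\eqref{eq:marginals}, the part of $N_t$ with $z\ge1-a$ contributes at
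most $a\mu$. The remaining part $N'$ has area $a^2/2$. For any
$\lambda>0$, we have $\omega\le\lambda+(\omega-\lambda)_+$. Substituting
$y=sz$ gives
\[
\iint_{N'}\omega
\le\frac{\lambda a^2}2
+\int_{1/2}^1\int_0^\infty\bigl(\chi(s)-\lambda z\bigr)_+\,dz\,ds
=\frac{\lambda a^2}2+\frac\Pi{2\lambda}.
\]
For $\lambda=\sqrt\Pi/a$, this equals $a\sqrt\Pi$. The two parts
therefore total at most $a(\mu+\sqrt\Pi)\le a$.
\end{proof}

\begin{lemma}[Cross-threshold saving bound]\label{lem:saving}
If $\mu+\sqrt\Pi\le1$, then
\[
S\ge\int_0^1W(y)\bigl(L(y)-c(y)\bigr)\,dy+2\mu\bar c.
\]
\end{lemma}

\begin{proof}
A pair $(y,z)\in D$ belongs to $N_t$ for exactly $(L(y)-c(y)+c(z))_+$
integers $t\ge1$. Summing Lemma~\ref{lem:linear} over $t$ gives
\[
S\ge2\iint_D\omega(y,z)\bigl(L(y)-c(y)+c(z)\bigr)\,dy\,dz.
\]
Now apply \eqref{eq:marginals}.
\end{proof}

\subsection{Master certificate}

\begin{theorem}\label{thm:master}
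Suppose that a profile $\chi$ satisfies
\begin{equation}\label{eq:conditions}
\int_{1/2}^1\frac{\chi(s)}s\,ds\le\frac12
\qquad\text{and}\qquad
\Pi\le(1-\mu)^2.
\end{equation}
Then \eqref{eq:target} holds with $R=3-2\mu$.
\end{theorem}

\begin{proof}
The first condition gives $0\le W\le1$ and $\mu\le\frac12$. The second
then gives $\mu+\sqrt\Pi\le1$. By \eqref{eq:saving} and
Lemma~\ref{lem:saving},
\[
\E[C_j(y)]
\le\int_0^1\Bigl[\bigl(1-W(y)\bigr)L(y)+W(y)c(y)\Bigr]dy
+(2-2\mu)\bar c.
\]
Since $L(y)\le c(y)$, the integral is at most $\bar c$.
\end{proof}

The conditions \eqref{eq:conditions} involve neither the instance nor the
fixed job.

\subsection{Verification of the $2.212$ certificate}

Take
\[
\chi(s):=\frac73s-0.962,
\]
which is positive on $[\frac12,1]$. Its mass is
$\mu=\frac78-0.481=0.394$. Since $\ln2>0.6931$ and
$0.962\cdot0.6931>0.6667$,
\[
\int_{1/2}^1\frac{\chi(s)}s\,ds=\frac76-0.962\ln2<\frac12.
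\]
The function $\chi$ has mean $2\mu$ and slope $\frac73$ on an interval of
length $\frac12$. Hence
\[
\Pi=2\mu^2+\frac{(7/3)^2}{96}
=0.310472+\frac{49}{864}
<0.3672<0.606^2=(1-\mu)^2.
\]
Both conditions hold, so \eqref{eq:target} holds with $R=3-0.788=2.212$.

\subsection{From the job factor to the global guarantees}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Unit jobs.}
Multiplying \eqref{eq:target} by $w_j$ and summing bounds the expected
cost by $2.212\,\LP$. The keys change only at the polynomially many
thresholds $1-X_j(t)$. We try one threshold from each interval between
them and keep the best schedule. Each run takes polynomial time if empty
slots are skipped. We also record, from Lemma~\ref{lem:decomp}, that
every run has makespan at most $\max_jd_j+n/m$. This is at most twice the
makespan of any feasible schedule.

\emph{Preemptive jobs.}
Compute a $3$-approximate preemptive schedule \cite{HSSW}, with
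completion times $\widehat C_j$. Let $H=\lceil50/\varepsilon\rceil$ and
$\rho=2^H$. For a shift $\theta\in\{0,\dots,H-1\}$, let $B_j$ be the
largest number $2^\theta\rho^i$, with $i\in\mathbb Z$, that is less than
$\widehat C_j$. As $\theta$ varies, $B_j$ runs through the $H$ largest
powers of two below $\widehat C_j$, whose sum is at most $2\widehat C_j$.
Choose a shift for which
\[
\sum_jw_jB_j\le\frac2H\sum_jw_j\widehat C_j\le\frac6H\,\OPT.
\]

Jobs with the same value $B_j=B$ form a class. For this class, use the
time unit $u=B/(4n^2)$. Replace $j$ by a chain of
$\lceil p_j/u\rceil\le4n^2\rho$ unit jobs with release date
$\lceil r_j/u\rceil$, and put weight $w_j$ on the last one. The chains
inherit the precedence constraints within the class. Any schedule for
this unit instance is a preemptive schedule for the class.

Conversely, a preemptive schedule of the class can be turned into a unit
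schedule while delaying each job by at most $B$. Cut it at all release
dates and completion times, into at most $2n$ intervals. The jobs
processed within one interval are released and pairwise incomparable.
Measure time in units of $u$, and let $\Lambda$ be the length of the
interval. Round each job's processing in it up to an integer.
McNaughton's wrap-around rule \cite{McN} fits these amounts into
$\lceil\Lambda\rceil+n$ slots. Concatenate the lengthened intervals and
discard any excess processing. No interval starts earlier than before, so
release dates are respected. The total delay is at most $2n(n+1)u\le B$.

Apply the unit-job algorithm to each class. Converting an optimal
schedule shows that the costs sum to at most
$2.212\,(\OPT+\sum_jw_jB_j)$. Converting the $3$-approximate schedule
shows that the schedule computed for class $B$ has makespan at most
$2(\rho+1)B\le3\rho B$.

Run these schedules one after another, in increasing order of $B$. This
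is feasible because $k\prec j$ implies $B_k\le B_j$. Class $B$ is delayed
by at most $3\rho B\sum_{i\ge1}\rho^{-i}\le6B$. The total cost is at most
\[
2.212\,\OPT+8.212\sum_jw_jB_j\le(2.212+\varepsilon)\,\OPT.\qedhere
\]
\end{proof}

\section{Lower bounds above two}\label{sec:lower}

Our instance places many small layers in front of one large layer. A true
schedule nearly wastes a slot on every small layer. A fractional schedule
sends half of each small layer through without waiting, and then
postpones the other half while it starts on the large layer.

\subsection{A layered instance}

Let $h$ be a positive multiple of $10$, and take $m=h$ machines. There
are $h+2$ layers of unit jobs, of sizes
\[
n_1=\dots=n_h=2h+1,
\qquad
n_{h+1}=3h^2,
\qquad
n_{h+2}=1.
\]
Every job precedes all jobs of later layers. The final job has weight $1$
and all others have weight $0$. There are no release dates. Each of the
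first $h$ layers needs three slots, and layer $h+1$ needs $3h$. Thus
$\OPT\ge6h$.

Put $M:=2579/900$, so that $\gamma=6/M$.

\begin{lemma}\label{lem:fractional}
There are probability distributions $(g_{\ell t})_t$ on
$\{1,\dots,13h\}$, one for each layer $\ell$, whose distribution
functions $G_\ell$ satisfy
\[
G_{\ell+1}(t)\le G_\ell(t-1),
\qquad
\sum_\ell n_\ell\,g_{\ell t}\le h-1,
\qquad
\sum_tt\,g_{h+2,t}\le Mh+28.
\]
\end{lemma}

\begin{proof}
Let $\kappa(\tau)=\min\{1,(\tau-1.7)_+\}$, and define
\[
f(\tau):=\frac13\Bigl(1-\frac25\kappa(\tau)\Bigr)
\quad\text{for }1\le\tau\le5.2,
\]
with $f=0$ elsewhere. The intervals $[1,1.7]$, $[1.7,2.7]$ and
$[2.7,5.2]$ carry masses $\frac7{30}$, $\frac4{15}$ and $\frac12$. So $f$
is a probability density. Its mean is
\[
\frac{63}{200}+\frac{259}{450}+\frac{79}{40}=M.
\]
Its distribution function $Y$ has $Y(2.7)=\frac12$ and slope at most
$\frac15$ beyond $2.7$.

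We first construct a solution that slightly exceeds the capacity. For
$\ell\le h$ and integer $t$, let
\[
F_\ell(t):=
\begin{cases}
0,&t<\ell,\\
\max\bigl\{\frac12,\ Y\bigl((t+h+1-\ell)/h\bigr)\bigr\},&t\ge\ell.
\end{cases}
\]
Let $F_{h+1}(t):=Y(t/h)$ and $F_{h+2}(t):=Y((t-1)/h)$. Then
$F_{\ell+1}(t)\le F_\ell(t-1)$. This holds with equality for $\ell\ne h$.
For $\ell=h$, use that $Y(t/h)=0$ when $t\le h$. All these functions
reach $1$ by slot $6h$, and the last layer has mean at most $Mh+2$.

In a slot $t\le h$, only layer $t$ advances, and the load is $h+\frac12$.
For $t>h$, put $\tau=t/h$. A layer $\ell\le h$ advances only if
$\ell\le t-1.7h$, and then by at most $1/(5h)$. At most $h\kappa(\tau)$
layers qualify, so the first $h$ layers contribute at most
\[
\frac{(2h+1)\kappa(\tau)}5\le\frac{2h\kappa(\tau)}5+\frac15.
\]
Layer $h+1$ contributes at most
\[
h\Bigl(1-\frac25\kappa(\tau-1/h)\Bigr)
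\le h-\frac{2h\kappa(\tau)}5+\frac25.
\]
The final job contributes at most $1/(3h)$. Every load is therefore at
most $h+1$.

A second solution starts after slot $6h$. It spreads the layers evenly
over consecutive blocks: three slots for each small layer, $3h$ slots for
the large layer, and one slot for the final job. It has load at most $h$
and ends by slot $13h$. Mix the two solutions, giving the second weight
$\eta=2/(h+1)$. The precedence inequalities are preserved. The loads are
at most $(1-\eta)(h+1)=h-1$ up to slot $6h$, and less than $2$
afterwards. The final mean grows by at most $13h\eta\le26$.
\end{proof}

Setting $x_{jt}=g_{\ell t}$ for the jobs of layer $\ell$ gives a feasible
LP solution. Hence $\OPT/\LP\ge6h/(Mh+28)$, which tends to $\gamma$. This
proves the first part of Theorem~\ref{thm:lower}, with no complexity
assumption.

\subsection{From the integrality gap to hardness}

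We use the following hypothesis of Bazzi and Norouzi-Fard \cite{BN}. For
two parts, it follows from the Bansal--Khot variant of the Unique Games
Conjecture \cite{BK}. We need it for an arbitrary constant number of
parts, and we do not derive that case from the variant.

\begin{hypothesis}\label{hyp}
Fix integers $k,Q\ge2$ and reals $\zeta,\delta>0$. Consider graphs with
parts $V_1,\dots,V_k$, each of size $\nu$, and with edges only between
consecutive parts. It is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes.] Each $V_\ell$ splits into classes
$V_{\ell,1},\dots,V_{\ell,Q}$ of size at least $(1-\zeta)\nu/Q$, with no
edge between $V_{\ell,i}$ and $V_{\ell+1,i'}$ when $i>i'$.
\item[No.] For each $\ell<k$, any subsets of $V_\ell$ and $V_{\ell+1}$
that each have at least $\delta\nu$ vertices are joined by an edge.
\end{description}
\end{hypothesis}

\begin{proof}[Proof of the hardness in Theorem~\ref{thm:lower}]
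Fix $h$, and take $k=h+2$ and $\delta=1/(6h)$. Choose $Q$ and $\zeta$ so
that $\xi:=1/Q+\zeta\le1/(13h)^2$. Replace each vertex of $V_\ell$ by
$n_\ell$ unit jobs. For each edge, all jobs of its earlier endpoint
precede all jobs of its later endpoint. Take the transitive closure. Use
$h\nu$ machines. The jobs of the last part have weight $1$, and all
others have weight $0$.

In the Yes case, run the jobs of $V_{\ell,i}$ in the first slot $t$ with
$G_\ell(t)\ge i/Q$. Lemma~\ref{lem:fractional} shows that precedence
constraints are respected. At most $Qg_{\ell t}+1$ classes of $V_\ell$ go
to slot $t$. Any $r$ classes contain at most $(r/Q+\zeta)\nu$ vertices,
because the other classes are large. So slot $t$ receives at most
$(g_{\ell t}+\xi)\nu$ vertices of $V_\ell$. Since
$\sum_\ell n_\ell\le6h^2$, its load is at most
$(h-1+6h^2\xi)\nu\le h\nu$. The schedule is feasible, and its cost is at
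most
\[
\nu\sum_{t=1}^{13h}t\,(g_{h+2,t}+\xi)\le(Mh+29)\nu.
\]

In the No case, consider any schedule. Let $\tau_\ell$ be the first slot
by whose end at least $\delta\nu$ vertices of $V_\ell$ have had a job
run. Consider the vertices of $V_{\ell+1}$ that have had a job run by the
end of slot $\tau_{\ell+1}$. They are adjacent to all but fewer than
$\delta\nu$ vertices of $V_\ell$, and all jobs of these neighbors run
before slot $\tau_{\ell+1}$. Also, fewer than $\delta\nu$ vertices of
$V_\ell$ have a job before slot $\tau_\ell$. Thus at least
$(1-2\delta)\nu n_\ell$ jobs run in slots
$\tau_\ell,\dots,\tau_{\ell+1}-1$, and
\[
\tau_{\ell+1}-\tau_\ell\ge\frac{(1-2\delta)n_\ell}h.
\]
For $\ell\le h$, the right side exceeds $2$, so the difference is at
least $3$. For $\ell=h+1$, it equals $3h-1$. Hence $\tau_{h+2}\ge6h$, and
the cost is at least $(1-\delta)\nu\cdot6h=(6h-1)\nu$.

The ratio $(6h-1)/(Mh+29)$ tends to $\gamma$ as $h$ grows.
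\end{proof}

\section{Conclusion}\label{sec:conclusion}

The time-indexed LP for precedence-constrained unit jobs has integrality
gap between $2.093$ and $2.212$. Under the $k$-partite hypothesis, the
approximation threshold lies in the same interval, so it is not $2$. The
upper bound comes from comparing the runs of one fixed job across
thresholds. Idle time in one run forces overlap with nearby runs, and a
single profile converts that overlap into a saving.

We have not determined the exact gap, and we do not claim that either the
profile or the layered instance is optimal. The hardness result is
conditional and does not cover preemptive schedules. The upper bound does
not cover nonpreemptive jobs of unequal length, where a long job can
block a more urgent one and Lemma~\ref{lem:decomp} fails. Prices adapted
more closely to the LP distribution of the fixed job may narrow the
remaining interval.

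\begin{thebibliography}{99}

\bibitem{BK} N.~Bansal and S.~Khot.
Optimal long code test with one free bit. FOCS 2009.

\bibitem{BN} A.~Bazzi and A.~Norouzi-Fard.
Towards tight lower bounds for scheduling problems. ESA 2015.

\bibitem{Gra} R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell System Technical Journal} 45, 1966.

\bibitem{HSSW} L.~A. Hall, A.~S. Schulz, D.~B. Shmoys and J.~Wein.
Scheduling to minimize average completion time: off-line and on-line
approximation algorithms.
\emph{Mathematics of Operations Research} 22, 1997.

\bibitem{JW} S.~J\"ager and P.~Warode.
Simple approximation algorithms for minimizing the total weighted
completion time of precedence-constrained jobs. SOSA 2024.

\bibitem{Li} S.~Li.
Scheduling to minimize total weighted completion time via time-indexed
linear programming relaxations. FOCS 2017;
\emph{SIAM Journal on Computing} 49, 2020.

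\bibitem{McN} R.~McNaughton.
Scheduling with deadlines and loss functions.
\emph{Management Science} 6, 1959.

\bibitem{MQS} A.~Munier, M.~Queyranne and A.~S. Schulz.
Approximation bounds for a general class of precedence constrained
parallel machine scheduling problems. IPCO 1998.

\bibitem{OA} OpenAI.
A polynomial-time algorithm for three-machine unit-job scheduling.
Preprint, github.com/openai/math, 2026.

\bibitem{PSW} C.~Phillips, C.~Stein and J.~Wein.
Minimizing average completion time in the presence of release dates.
\emph{Mathematical Programming} 82, 1998.

\bibitem{SY} R.~Sitters and L.~Yang.
A $(2+\epsilon)$-approximation for precedence constrained single machine
scheduling with release dates and total weighted completion time
objective. \emph{Operations Research Letters} 46, 2018.

\bibitem{Sve} O.~Svensson.
Hardness of precedence constrained scheduling on identical machines.
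\emph{SIAM Journal on Computing} 40, 2011.

\bibitem{TX} W.~Tong and Y.~Xu.
Cross-shift analysis for unrelated-machine weighted completion time: a
$(1.3168+\varepsilon)$-approximation. arXiv:2608.15496, 2026.

\end{thebibliography}
\end{document}
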